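# A short proof of global existence and scattering for multispeed Klein–Gordon systems in two dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a self-contained proof of X. Zhu's theorem on small solutions of quadratic multispeed Klein–Gordon systems in the plane. The problem is reduced to one bilinear estimate for free waves. The proof uses no norm adapted to the resonant circles and no analysis of second-order resonances.

## 1. Introduction

Consider on $\mathbb R\times\mathbb R^2$ the system
$$(\partial_t^2-c_\sigma^2\Delta+b_\sigma^2)u_\sigma=Q_\sigma(u,u):=\sum_{\mu,\nu}A_{\sigma\mu\nu}u_\mu u_\nu,\qquad (u,\partial_tu)(0)=(g,h),\tag1$$
where $1\le\sigma\le d$, $b_\sigma,c_\sigma>0$, and for all indices
$$b_\sigma\ne b_\mu+b_\nu,\qquad (c_\mu-c_\nu)(c_\mu^2b_\nu-c_\nu^2b_\mu)\ge0.\tag2$$
Let $\Omega=x_1\partial_2-x_2\partial_1$ and $\|f\|_{\mathcal E}=\|f\|_{H^{N_0}}+\|\Omega^{N_1}f\|_2$.

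### Previous results

For equal speeds in two dimensions, see Delort–Fang–Xue [4] and Schottdorf [10]. Different speeds in three dimensions were treated by Germain [7], by Ionescu–Pausader [9] under (2), and by Deng [5]. In two dimensions, Deng–Ionescu–Pausader [6] treated the two-speed Euler–Maxwell system.

The best known result for (1) is Zhu's [12, Theorem 1.1]. Let $\delta=4\cdot10^{-7}$, $N_1=8/\delta^2$ and $N_0=400/\delta^2$. Suppose $(g,\nabla g,h)$ is small in $X=\mathcal E\cap Z$, where $Z$ is recalled in Section 7. Then the solution is global and bounded in $\mathcal E$. It satisfies $\|\Omega^au\|_\infty\lesssim\langle t\rangle^{-0.999}$ for $a\le N_1/2$, and it scatters with one derivative fewer.

I know of no other proof. Zhu's proof localizes three waves in position, frequency and distance to the resonant circles. It splits the time derivative of the profile into seven terms, analyzes their secondary resonances, and imports many estimates from [6].

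### The result

Fix integers $N_0,N_1\ge10^{12}$, and put $n=\lfloor N_1/2\rfloor$ and $\gamma=10^{-6}$. Let $f^{(k)}$ be the $k$th angular Fourier mode of $f$. For a norm $Y$, and a small constant $r_0$ fixed in Lemma 1, set
$$[f]_Y=\sum_k\langle k\rangle^n\|f^{(k)}\|_Y,\qquad \|f\|_*=\|\hat f\|_{L^1}+\|\hat f\|_{L^2(|\xi|\le2r_0)}.$$
We write $[f]_q$ when $Y=L^q$. These norms obey Hölder's inequality up to constants.

Let $\chi$ be a smooth even cutoff, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. For dyadic $S\ge1$, define $\psi_S$ by
$$\sum_{S\le T}\psi_S(t,x)=\chi(t/T)\chi(|x|/T),$$
and put $(g_S,h_S)=\psi_S(0,\cdot)(g,h)$.

**Theorem.** *Assume (2). Suppose that $\varepsilon$ is small enough and that, for all $S$,*
$$\|(g,\nabla g,h)\|_{\mathcal E}\le\varepsilon,\quad [(g_S,h_S)]_2\le\varepsilon S^{-\frac12+\frac\gamma2},\quad [(g_S,h_S)]_*\le\varepsilon S^{-1+10\gamma}.\tag3$$
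*Then (1) has a unique solution with $(u,\partial_{t,x}u)\in C(\mathbb R;\mathcal E)$, and*
$$\|(u,\partial_{t,x}u)(t)\|_{\mathcal E}+\langle t\rangle^{1-11\gamma}[u(t)]_\infty\lesssim\varepsilon .$$
*There are free solutions $u^\pm$ such that*
$$\|(u-u^\pm,\partial_{t,x}(u-u^\pm))(t)\|_{\mathcal E}\lesssim\varepsilon^2\langle t\rangle^{-\gamma}\qquad(\pm t\ge0).$$

Section 7 shows that Zhu's hypothesis implies (3). Since $\|\Omega^au\|_\infty\le[u]_\infty$ for $a\le n$, his theorem follows in full, with his values of the parameters.

### What is new

The main contribution is the proof. As by-products, the hypothesis does not mention resonances, and scattering holds in $\mathcal E$ itself, with a rate. There are three simplifications.

1. Cutting the nonlinearity with $\psi_S$ makes spatial localization a consequence of finite propagation speed.
2. For single angular modes, one Cauchy–Schwarz inequality gives a trilinear $L^2$ bound with only a logarithmic loss in time.
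3. We propagate the $L^2$ size $w(S)=S^{-1/2+\gamma}(\log2S)^{-10}$ at scale $S$. Iterated resonances are then absorbed by the inequality $w(1/\theta)w(T\theta)\lesssim w(T)(\log T)^{-10}$, valid in the range of $\theta$ that occurs.

Several ideas are borrowed. Localization near space-time resonances comes from [8], and their nondegeneracy under (2) from [9]. Angular integration by parts comes from [5, 6]. Lemma 5 plays the role of the oscillatory operator bound in [6]. Lemma 4 is in the spirit of the transversality estimates of [1, 3]. Section 6 uses the familiar $X^{s,b}$ transference idea, with remainders of normal form type [11].

All of these steps are proved here. Besides textbook facts, we use only one consequence of the Remez inequality [2]: for a polynomial $W$ of degree at most $4$ and a disc $D$,
$$|\{|W|\le s\}\cap D|\lesssim|D|\,(s/\sup\nolimits_D|W|)^{1/4}.\tag{R}$$

## 2. Resonances

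Rescaling time preserves (2), so assume $c_\sigma\le1/10$. The letter $\Lambda$ denotes any of the symbols $\pm(c_\sigma^2|\xi|^2+b_\sigma^2)^{1/2}$. Fix three of them, $\Lambda_1,\Lambda_2,\Lambda_3$, with speeds $c_j$ and *signed* masses $b_j=\Lambda_j(0)$. With $m_j=b_j/c_j^2$, condition (2) gives
$$b_1\pm b_2\pm b_3\ne0,\qquad c_i>c_j\Rightarrow|m_i|\le|m_j|.$$
For a triple with $\xi_1+\xi_2+\xi_3=0$, put
$$\rho_j=|\xi_j|,\quad E_j=\Lambda_j(\xi_j),\quad V_j=\nabla\Lambda_j(\xi_j),\quad\Phi=E_1+E_2+E_3.$$
For collinear triples $\xi_j=(p_j,0)$, write $\phi(p)$ for $\Phi$, and $v_j=c_j^2p_j/E_j$.

The phase is algebraic of bounded degree, so it has $O(1)$ intervals of monotonicity along any line or circle. Along such curves,
$$\int|F(\Phi)|\,|d\Phi|\lesssim\|F\|_{L^1(\mathbb R)}.\tag4$$
For a small constant $\kappa_0$, define
$$\mathcal N=\{p:|\phi|\min_j\langle p_j\rangle\le2\kappa_0\},\qquad\mathcal R_K=\{\xi:\max_j\rho_j\le K,\ |\Phi|\min_j\langle\xi_j\rangle\le\kappa_0\}.$$
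Since $\Phi(0)\ne0$, the largest frequency is $\gtrsim1$ on both sets.

**Lemma 1.** *There are $\kappa_0,r_0>0$ and disjoint sets $U_1,U_2,U_3$, each a finite union of discs on which all $|p_j|\ge5r_0$, such that for $\{i,j,l\}=\{1,2,3\}$:*

*(a) $|v_i-v_j|\gtrsim|p|^{-4}$ on $\mathcal N\setminus U_l$.*

*(b) On each disc of $U_l$, the map $p\mapsto(\phi,v_i-v_j)$ is bi-Lipschitz. Moreover $\phi=\Psi(p_l)\pm y^2$ in smooth coordinates $(p_l,y)$, with $|\Psi'|\gtrsim1$.*

*Proof.* Take $l=3$. Call $p$ a *fold* if $\phi=0$ and $v_1=v_2=:v$. Then $v\ne0$, because $\phi(0)\ne0$. Whenever $v_j=v$, setting $\Gamma_j=(1-v^2/c_j^2)^{-1/2}$ gives
$$E_j=b_j\Gamma_j,\qquad p_j=m_j\Gamma_jv,\qquad1/\Lambda_j''=m_j\Gamma_j^3.$$
A strictly larger speed thus gives strictly smaller $|p_j|$ and $1/|\Lambda_j''|$. Either of the equations $p_1+p_2=0$ and $\Lambda_1''+\Lambda_2''=0$ would therefore force $c_1=c_2$ and $b_1=-b_2$. This would give $E_3=0$, which is impossible. So $p_1p_2p_3\ne0$ and $\Lambda_1''+\Lambda_2''\ne0$.

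Next, suppose $v_3=v$. Then $\sum p_j=\sum c_j^2p_j=0$. Relabel so that $|p_3|=|p_1|+|p_2|$. Then $c_3^2$ is a strict convex combination of $c_1^2$ and $c_2^2$, while the monotonicity above gives $c_3\le c_1,c_2$. All speeds are therefore equal, and $\sum b_j=0$, a contradiction.

Hence $v_3\ne v$, and $(\phi,v_1-v_2)$ has nonzero Jacobian at every fold.

We now claim that if $R=|p|$ is large and $|v_1-v_2|\le R^{-4}$, then $|\phi|\min\langle p_j\rangle\gtrsim1$. We may assume $|p_1|\sim R$, which forces $c_2\ge c_1$. Put $D=(E_1+E_2)^2-E_3^2$, so that $|D|\lesssim R|\phi|$. Using $c_1^2p_1=v_1E_1$ and $E_2-v_2p_2=b_2^2/E_2$, we get
$$D=b_1^2+b_2^2-b_3^2+(c_2^2-c_1^2)p_2^2+(c_1^2-c_3^2)p_3^2+2b_2^2E_1/E_2+O(R^{-2}).$$

- If $c_2>c_1$, then $p_2=O(1)$. Thus $|D|\gtrsim R$ and $|\phi|\gtrsim1$.
- If $c_2=c_1$, the identities $(b_j/E_j)^2=1-v_j^2/c_j^2$ give $E_2=(b_2/b_1)E_1+O(R^{-1})$. When $b_1+b_2=0$, this yields $|\phi|\gtrsim1$. Otherwise, either $|\phi|\ge1$ or all $|p_j|\sim R$. In the last case $D=(b_1+b_2)^2-b_3^2+(c_1^2-c_3^2)p_3^2+o(1)$, so $|D|\gtrsim1$ and $|\phi|\gtrsim1/R$.

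This proves the claim, so there are finitely many folds. Let $U_3$ consist of small discs about them. Part (b) follows from the inverse function theorem and the Morse lemma with a parameter. Part (a) follows from the claim and compactness. ∎

**Lemma 2.** *Let $K\ge1$ and $\lambda\in\mathbb R$.*

*(a) Let $\Sigma=\{p\in\mathcal N:|p|\lesssim K,\ |\phi-\lambda|\le\mu\}$, with $\mu\le1/2$. The sections of $\Sigma\setminus U_l$ with $p_l$ fixed have length $\lesssim K^4\mu$. Moreover,*
$$\iint_\Sigma|F_2(p_2)F_3(p_3)|\lesssim K^5\|F_2\|_2\cdot\begin{cases}\mu^{3/4}\|F_3\|_2,\\ \mu|\log\mu|\,\|F_3\|_\infty,\\ \mu\|F_3\|_2&\text{if }\operatorname{supp}F_3\subset[-2r_0,2r_0].\end{cases}$$

*(b) Let $\theta\ll K^{-5}$. There is a set $J\subset[5r_0,C]$ of measure $O(\theta)$ that contains $\rho_1,\rho_2,\rho_3$ whenever $\xi\in\mathcal R_K$ and $|V_1-V_2|+|\Phi-\lambda|\lesssim\theta$.*

*Proof.* (a) With $p_l$ fixed, the derivative of $\phi$ is $v_i-v_j$. The first assertion thus follows from (4) and Lemma 1(a). In a disc of $U_l$, the section has length
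$$\lesssim\mu(\mu+|\Psi(p_l)-\lambda|)^{-1/2}.$$
This function of $p_l$ is at most $\mu^{1/2}$ and has $L^2$ norm $\lesssim\mu|\log\mu|^{1/2}$. The second bound follows by Cauchy–Schwarz. The first and third follow from Schur's test, applied separately on $U_2$, on $U_3$, and on the rest. In the third case only the rest occurs.

(b) Rotate so that $\xi_1=(p_1,0)$, $\xi_2=(p_2,y)$ and $\xi_3=(p_3,-y)$. The second component of $V_1-V_2$ gives $|y|\lesssim\langle\xi_2\rangle\theta$. Hence $p\in\mathcal N$ and $|v_1-v_2|\ll K^{-4}$, so $p\in U_3$. In particular the frequencies are bounded, and $|y|\lesssim\theta$. By Lemma 1(b), $p$ lies in one of $O(1)$ sets of diameter $O(\theta)$. ∎

## 3. Profiles and decay

Let $\eta=10^{-10}$. Given a large time scale $T$, put $M=T^\eta$. We write $A\lessapprox B$ for $A\lesssim M^CB$. Every such exponent below satisfies $C\le100$, so the loss is at most $T^{\gamma/100}$. *Negligible* means $O(T^{-10})$.

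Define
$$\|f\|_{(S)}=w(S)^{-1}\|\langle x/S\rangle^{\eta^{-3}}f\|_2+S^{1-10\gamma}\|f\|_*.$$
Fourier multipliers that are bounded with all their derivatives are bounded in this norm, uniformly in $S$.

- An *$S$-profile* is a function with $[f]_{(S)}+\|\langle D\rangle f\|_{\mathcal E}\le1$.
- An *$S$-atom* is a single mode $|k|\le M$, with frequencies at most $2M$ and $\|f\|_{(S)}\le1$.

The $\mathcal E$ norm has Fourier weight $m=\langle k\rangle^{N_1}+\langle\xi\rangle^{N_0}$. We have $\langle k\rangle^{n+1}\langle\xi\rangle^2\lesssim m^{3/4}$, and $m\ge T^{100}$ if $\max(|k|,|\xi|)\ge M$. Hence
$$\Big[f-\sum_{|k|\le M}\chi(|D|/M)f^{(k)}\Big]_{H^2}\lesssim T^{-25}\|f\|_{\mathcal E},\qquad[f]_*\lesssim M[f]_2+T^{-25}\|f\|_{\mathcal E}.\tag5$$
The space $H^2$ is an algebra, and its norm controls $\|\cdot\|_*$ and $\|\cdot\|_\infty$. So (5) reduces the estimates in bracket norms below from profiles to atoms.

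Let $f$ be an $S$-atom with $S\lesssim T$. Put $f^{lo}=\chi(|D|/r_0)f$ and $f^{hi}=f-f^{lo}$. For $j\le100/\eta$,
$$\||x|^jf^{lo}\|_{L^1}\lesssim MS^{j+10\gamma},\qquad|\nabla^j\hat f(\xi)|\lesssim S^{j+1/2}w(S)\quad(|\xi|\ge r_0).\tag6$$
For the first bound, interpolate $\|f^{lo}\|_2\lesssim S^{-1+10\gamma}$ with the weighted bound to get $\|\langle x/S\rangle^{j+2}f^{lo}\|_2\lesssim S^{-1+10\gamma+\eta}$. Then use Cauchy–Schwarz. The second is the radial Sobolev inequality $\rho\,G(\rho)^2\lesssim\|G\|_2\|\nabla G\|_2$, applied to the radial function $G=|\nabla^j\hat f|$.

Consequently, if $J\subset[r_0,\infty)$ has measure $\lesssim\theta$, then
$$\|\nabla^j\hat f\|_{L^2(J,d\rho)}\lesssim S^jw(S)\min(1,S\theta)^{1/2}\lesssim S^jw(S+1/\theta).\tag7$$
Put $\theta_S=M(S+\sqrt T)/T$. The first inequality in (7) and Cauchy–Schwarz give
$$\int_J|\hat f|\,d\rho\lessapprox T^{-1/2}S^\gamma\qquad\text{if }|J|\lessapprox\theta_S.\tag8$$

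**Lemma 3.** *If $f$ is an $S$-profile and $T\sim S+|t|$, then*
$$[e^{it\Lambda}f]_\infty\lessapprox S^{10\gamma}T^{-1},\qquad[e^{it\Lambda}f]_q\lessapprox T^{-1+2/q}\quad(q=4,6).$$

*Proof.* The second bound follows from the first by interpolation with $[f]_2\le w(S)$. For the first, let $f$ be an atom. If $S>T/M^7$, use $\|\hat f\|_1\le S^{-1+10\gamma}$.

Otherwise $|t|\sim T$. The usual dispersive estimate and (6) handle $f^{lo}$. In the Fourier integral for $e^{it\Lambda}f^{hi}(x)$, insert the cutoff
$$\chi\big((|\Lambda'(\rho)|-|x/t|)/\theta_S\big).$$
The error is negligible, because each integration by parts gains $(S+\theta_S^{-1})/(T\theta_S)\lesssim1/M$.

On the support of the cutoff, $|x|\gtrsim T$, and $\rho$ lies in a set of measure $\lesssim M^3\theta_S$. The angular integral is $O(MT^{-1/2})$ by van der Corput's lemma. Now use (8). ∎

## 4. Three estimates for free waves

Let $\psi(s)=(\chi(s)-\chi(2s))1_{s>0}$, and let $\omega$ be either $\psi(t/T)$ or $\psi_T(t,x)$. For $|\lambda|\le4M^{-2}$, define
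$$B(f_1,f_2)=\int e^{-i\lambda t}e^{it\Lambda_3}\big(\omega\,e^{it\Lambda_1}f_1\,e^{it\Lambda_2}f_2\big)\,dt.$$
Angular mode numbers add under $B$. When $\omega=\psi(t/T)$, the pairing $\int Bf_3\,dx$ is a constant times
$$\int_{\xi_1+\xi_2+\xi_3=0}T\hat\psi(T(\lambda-\Phi))\,\hat f_1(\xi_1)\hat f_2(\xi_2)\hat f_3(\xi_3).\tag9$$
One input will have frequencies $\lesssim M$, and the other $\lesssim K$, where $M\le K\le T$. The region $|\Phi-\lambda|>M/T$ is then negligible, even with absolute values. The remaining region lies in $\mathcal R_{CK}$.

Let $\alpha$ be the angle between $\xi_2$ and $\xi_3$, and let $r=\rho_2\rho_3$. The *flattening* of the triple is
$$p=(-\rho_2\mp\rho_3,\ \rho_2,\ \pm\rho_3),\qquad\pm=\operatorname{sign}\cos\alpha.$$
Since $\rho_1^2=\rho_2^2+\rho_3^2+2r\cos\alpha$, we have
$$\partial_\alpha\Phi=-c_1^2r\sin\alpha/E_1,\qquad|\Phi-\phi(p)|\lesssim r\sin^2\alpha.\tag{10}$$
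For a single mode $f_j$, put $F_j(p)=|p|^{1/2}|\hat f_j(p,0)|$, so that $\|F_j\|_{L^2(\mathbb R)}\sim\|f_j\|_2$.

**Lemma 4.** *Let $\delta_T(s)=T\langle Ts\rangle^{-2}$. For radial $G_j\ge0$ and $1\le K\lesssim T$,*
$$\int_{\mathcal R_K}\delta_T(\Phi-\lambda)\prod_jG_j(\xi_j)\lesssim K^7\log T\prod_j\|G_j\|_2.$$
*Consequently, let $f_1$ be a single mode with frequencies $\lesssim M$, and let $f_2$ have frequencies $\lesssim K$, where $K\ge M$. For either choice of $\omega$,*
$$\|B(f_1,f_2)\|_2\lesssim K^8\|f_1\|_2\|f_2\|_2.\tag{11}$$

*Proof.* The quantity $A=|\xi_1\wedge\xi_2|$ is symmetric in the three indices. We first show that at each point of $\mathcal R_K$, either $A\gtrsim K^{-5}$ or, after relabeling,
$$|\xi_1\cdot(V_2-V_3)|\gtrsim K^{-4}.$$
Suppose $A\ll K^{-5}$. Project onto the direction of the longest $\xi_j$. This moves the vectors by $O(A)$ and gives a point $p\in\mathcal N$. If $p$ lies in none of the $U_l$, choose $l$ with $|p_l|$ maximal. Otherwise choose any $l$ with $p\notin U_l$. In both cases Lemma 1 gives $|p_l(v_i-v_j)|\gtrsim K^{-4}$, and the projection error is $O(KA)$.

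On each of the resulting regions, apply Cauchy–Schwarz with the weight $A+1/T$. Integrating in $\alpha$, using (4) and (10), gives
$$\int\delta_T(\Phi-\lambda)(A+1/T)G_2^2G_3^2\lesssim K\|G_2\|_2^2\|G_3\|_2^2.$$
It remains to show that, for fixed $\xi_1=(\rho_1,0)$,
$$\int\frac{\delta_T(\Phi-\lambda)}{A+1/T}\,d\xi_2\lesssim K^{13}\log T$$
over the region. Where $A\gtrsim K^{-5}$, use $1/A\lesssim K^{10}A$ and integrate in the angle again. In the other case write $\xi_2=(s,y)$. Then $|\partial_s\Phi|\gtrsim K^{-4}/\rho_1$, so by (4) the integral is
$$\lesssim K^4\int_{|y|\le K}\frac{\rho_1\,dy}{\rho_1|y|+1/T}\lesssim K^4\log T.$$

For (11), orthogonality lets us take $f_2$ and $f_3$ to be single modes. If $\omega=\psi(t/T)$, take $G_j=|\hat f_j|$. If $\omega=\psi_T$, expand it as a Fourier integral in $x$. A frequency $\zeta$ shifts $\xi_3$ by $\zeta$ and the phase by $O(|\zeta|)$. The same argument therefore applies with the radial function $G_3=|\hat f_3|*T^2\langle T\cdot\rangle^{-3}$. ∎

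**Lemma 5.** *Let $\omega=\psi(t/T)$ and $K=T^{20\gamma}$. If $f_1$ and $f_2$ have frequencies at most $2M$ and $K$ respectively, then*
$$\|B(f_1,f_2)\|_2\lesssim K^{20}T^{-1/320}\|f_1\|_{L^1}\|f_2\|_2.$$

*Proof.* Here $\preceq$ hides a power of $K$. All polynomials below have degree at most $4$ in variables of size $O(K)$, and the accumulated factor is less than $K^{20}$.

Write
$$\hat f_1(\xi_1)=\chi(\rho_1/2M)\int f_1(z)e^{iz\cdot(\xi_2+\xi_3)}dz$$
and absorb the exponential into $\hat f_2$ and $\hat f_3$. This reduces us to $\hat f_1=\chi(\rho_1/2M)$. By orthogonality, we may then take $f_2,f_3$ to be single modes with opposite mode numbers, of absolute value $k$.

Use the variables $x=E_2$, $y=E_3$ and $\tau=\Phi$, so that $E_1=\tau-x-y$. Put
$$q_j=\rho_j^2=\frac{E_j^2-b_j^2}{c_j^2},\qquad z=q_1-q_2-q_3=2r\cos\alpha,\qquad P=4q_2q_3-z^2=4r^2\sin^2\alpha.$$
By (10), the form (9) corresponds to the operator
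$$\int T\hat\psi(T(\lambda-\tau))\,H_\tau\,d\tau,\qquad H_\tau(x,y)=\zeta(E_1)P^{-1/2}\cos(k\alpha)1_{P>0}.$$
Here $\zeta$ is smooth, with $|\zeta|+|\zeta'|\lesssim M$. Passing from $\rho\,d\rho$ to $dx$ and $dy$ costs at most a factor $CK$.

Let $\kappa=T^{-1/40}$. Split $H=H^<+H^>$, where $H^<=\chi(P/\kappa)H$.

*Small $P$.* By (10), $P\gtrsim r|\phi-\tau|$ and $P\gtrsim|\phi-\tau|^2$. Thus $H^<_\tau$ contributes
$$\preceq\iint_{|\phi-\tau|\lesssim\kappa^{1/2}}|\phi-\tau|^{-1/2}F_2F_3\preceq\kappa^{1/8}=T^{-1/320}.$$
The integral is over points with $|p_1|\lesssim M$, which lie in $\mathcal N$. We summed the first bound of Lemma 2(a) over dyadic $\mu$.

*Large $P$, with $k\le T^{0.9}$.* We have $|\partial_\tau H^>|\preceq\langle k\rangle\kappa^{-3/2}$. Also $\int\hat\psi=0$, since $\psi(0)=0$. The contribution is therefore $\preceq\langle k\rangle\kappa^{-3/2}/T\lesssim T^{-1/16}$.

*Large $P$, with $k>T^{0.9}$.* Differentiating $\cos\alpha=z/(2\sqrt{q_2q_3})$ gives $\alpha_{xy}=-WP^{-3/2}$, where
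$$W=Pz_{xy}+z(z_xz_y+q_2'q_3')-2q_2'q_3z_y-2q_2q_3'z_x.$$
This polynomial has degree at most $4$. Its $x^4$ coefficient is $2c_1^{-2}(c_1^{-2}-c_2^{-2})^2$, and its $y^4$ coefficient is the same with $c_3$ in place of $c_2$. If all speeds equal $c$, its constant term at $\tau=0$ is
$$2c^{-6}\big(4b_2^2b_3^2-(b_2^2+b_3^2-b_1^2)^2\big)\ne0.$$
So for small $\tau$, some coefficient has size $\gtrsim1$. By (R), the set $\{|W|\le s\}$ has area $\preceq s^{1/4}$ in our domain.

Tile the domain by squares of side $\ell=k^{-2/5}$. On a square that meets the support of $H^>$, we have $P\ge\kappa/2$. Let $(x_0,y_0)$ be its center. Up to functions of one variable,
$$\alpha=\alpha_{xy}(x_0,y_0)(x-x_0)(y-y_0)+O(K^7\kappa^{-5/2}\ell^3).$$
Freeze the amplitude and apply Plancherel's theorem to each of $e^{\pm ik\alpha}$. This block of $H^>$ has operator norm
$$\preceq\kappa^{-1/2}\min\big(\ell,|kW(x_0,y_0)|^{-1/2}\big)+\kappa^{-3}k^{-1/5}\ell.$$
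If $|W(x_0,y_0)|\ge k^{-4/25}$, the minimum is at most $\ell k^{-1/50}$. On the other squares $|W|\lesssim k^{-4/25}$, so their total area is $\preceq k^{-1/25}$.

The norm of a block operator is at most the $\ell^2$ sum of the norms of its blocks. Hence
$$\|H^>_\tau\|\preceq\kappa^{-1/2}k^{-1/50}+\kappa^{-3}k^{-1/5}\lesssim T^{-1/200}.\qquad∎$$

Call $f_1$ *outgoing* if it is $f^{lo}$ for an $S$-atom with $S\le\sqrt T$, or $f^{hi}$ for an $S$-atom with $S\le T/M^7$.

**Lemma 6.** *Let $f_1$ be outgoing. Let $f_2,f_3$ be single modes whose mode numbers, frequencies and $L^2$ norms are $\lesssim M$. Allow an extra factor $\chi(|V_1-V_2|/\theta)$ in (9), with $\theta\ge T^{-1/2}$. Up to a negligible error, (9) has size*
$$\lessapprox T^{1/2+5\gamma}\iint_{\Sigma'}F_2F_3.$$
*Here $\Sigma'$ consists of the flattenings of triples in the support with $|\Phi-\lambda|\le M/T$ and $Tr\sin^2\alpha\le4M^4$. By (10), it lies in the set $\Sigma$ of Lemma 2, with $K=M$ and $\mu\sim M^4/T$.*

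*Proof.* Undo the time integration. Fix $t,\rho_2,\rho_3$ and the longer of $\xi_2,\xi_3$, and rotate the shorter. Put $s=|\sin\alpha|$. With a smooth cutoff to $s\sqrt{Tr}\ge M^2$, integrate by parts in $\alpha$.

By (10), $|t\partial_\alpha\Phi|^{-1}\lesssim M/(Trs)$. Each derivative has one of the following costs.

- On $1/\partial_\alpha\Phi$, the cutoff, $\hat f_2$ or $\hat f_3$, it costs $M^2/s$.
- On a function that is smooth at scale $T^{-1/2}$ in $\xi$, it costs $\sqrt{Tr}$, because the rotating vector has length at most $\sqrt r$. This covers $\hat f^{lo}$, the angular factor of $\hat f^{hi}$, and the extra factor.
- On the radial factor of $\hat f^{hi}$, it costs $Srs+M^2/s$. This follows from (6), $|\partial_\alpha\rho_1|\lesssim rs$ and $|\partial_\alpha^j\rho_1|\lesssim rM^{2j-2}$.

Each integration therefore gains
$$\frac M{Trs}\Big(\frac{M^2}s+\sqrt{Tr}+Srs\Big)\lesssim\frac1M,$$
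so this region is negligible. The remaining angles have measure $\lesssim M^2(Tr)^{-1/2}$. Take absolute values there, and use $|\hat f_1|\lessapprox T^{5\gamma}$ from (6). ∎

## 5. The bilinear estimate

**Proposition 7.** *Let $f_i$ be $S_i$-profiles, with $S_1\le S_2\le4T$. Take $\omega=\psi(t/T)$ if $S_1\le T/16$, and $\omega=\psi_T$ otherwise. Then $B=B(f_1,f_2)$ satisfies*
$$\|B\|_{\mathcal E}\lesssim T^{-9\gamma},\qquad[B]_2\lesssim w(T)(\log T)^{-8},\qquad[B]_*\lesssim T^{-1+7\gamma}.$$

*Proof.* Let $K=T^{20\gamma}$. If $f$ is an $S_i$-atom and $G$ has frequencies at most $K$, then, with the arguments in either order,
$$\|B(f,G)\|_2\lesssim T^{-1/1000}\|G\|_2.\tag{12}$$
If $\omega=\psi_T$, then $S_i\sim T$ and (11) suffices. Otherwise take the geometric mean of (11) and Lemma 5. We have $\|f\|_2\|f\|_{L^1}\lesssim S_iw(S_i)^2\lesssim T^{2\gamma}$, and $K^{20}T^{\gamma-1/640}\le T^{-1/1000}$.

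**The $\mathcal E$ norm.** For an $S_i$-profile $f$ and $a\le n$,
$$\|B(\Omega^af,G)\|_2\lesssim T^{-9\gamma}\|G\|_{H^1}.$$
Indeed, (12) and (5) handle the frequencies of $G$ below $K$. By Lemma 3, the higher frequencies contribute $\lessapprox T^{10\gamma}K^{-1}\|G\|_{H^1}$. The Leibniz rule now bounds $\Omega^{N_1}B$.

For the $H^{N_0}$ norm, use inhomogeneous Littlewood–Paley projections to write
$$B=\sum_RB(P_{\le R}f_1,P_Rf_2)+\sum_RB(P_Rf_1,P_{<R}f_2).$$
The $R$th terms have frequencies $\lesssim R$, apart from rapidly decaying tails caused by $\omega$. Their $L^2$ norms are $\lesssim T^{-9\gamma}\|P_R(f_1,f_2)\|_{H^1}$. The usual summation gives the bound.

**A localization.** For the other two norms, we may assume that both inputs are atoms. If $S_2\le T/M^7$, we may insert $\chi(|V_1-V_2|/\theta_{S_2})$ in (9). Indeed, $\nabla_{\xi_2}\Phi=V_2-V_1$ at fixed $\xi_3$. On the complementary region, each integration by parts in $\xi_2$ gains $1/M$, as in Lemma 3. Lemma 2(b) applies to what remains.

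**The $L^2$ norm.** If $S_2\ge T^{0.999}$, then (12) gives $\|B\|_2\lesssim T^{-1/2000}w(T)$.

Otherwise, decompose smoothly into pieces $|V_1-V_2|\sim\theta$, where $\theta=2^iT^{-1/2}\lesssim\theta_{S_2}$ and $i\ge0$. The piece $i=0$ includes all smaller values of $|V_1-V_2|$. On each piece, the radii lie in a bounded set of measure $O(\theta)$. We can therefore use (7), and Lemma 4 with $K=O(1)$. With $R=S_2+1/\theta$, the piece has norm
$$\lesssim\log T\cdot w(1/\theta)\,w(R).$$

If $R<T\theta$, then $i>0$, and we first integrate by parts once in $\xi_2$. This replaces $\psi(s)$ by $\psi(s)/s$. It replaces $|\hat f_1\hat f_2|$ by a constant times
$$(T\theta)^{-1}\big(\theta^{-1}|\hat f_1||\hat f_2|+|\nabla\hat f_1||\hat f_2|+|\hat f_1||\nabla\hat f_2|\big).$$
By (7), this gains a factor $R/(T\theta)$.

Since $w(R)\min(1,R/(T\theta))\lesssim w(T\theta)$, every piece is bounded by
$$C\log T\cdot w(1/\theta)\,w(T\theta)\lesssim w(T)(\log T)^{-9}.$$
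The last step holds because both $1/\theta$ and $T\theta$ exceed a fixed positive power of $T$. There are $O(\log T)$ pieces.

**The $*$ norm.** By duality, we test against a single mode $f_3$. Either $|\hat f_3|\le1$, or $\|f_3\|_2\le1$ and $f_3$ has frequencies at most $2r_0$.

Suppose first that $S_2>T/M^7$, so that $\|f_2\|_2\lessapprox T^{-1/2+\gamma}$. Each of $f_1^{lo}$ and $f_1^{hi}$ is outgoing or has $L^2$ norm $\lessapprox T^{-1/2+5\gamma}$. In the latter case, (11) and Cauchy–Schwarz give $\|B\|_*\lessapprox T^{-1+6\gamma}$. In the former case, Lemma 6 and the last two bounds of Lemma 2(a) give
$$\|B\|_*\lessapprox T^{1/2+5\gamma}\,T^{-1}\,\|f_2\|_2\lessapprox T^{-1+6\gamma}.$$

Suppose next that $S_2\le T/M^7$, and use the localization. All radii then lie in a set $J\subset[5r_0,C]$ of measure $O(\theta_{S_2})$. So $f_1^{lo}$ and the low output frequencies are negligible.

Apply Lemma 6 to $f_1^{hi}$. Points of $\Sigma'$ are bounded and satisfy $|v_1-v_2|\ll1$. They therefore lie in $U_3$, and hence outside $U_2$. The sections with $p_2$ fixed have length $\lessapprox1/T$, so (8) gives
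$$\|B\|_*\lessapprox T^{-1/2+5\gamma}\int_J|\hat f_2|\,d\rho\lessapprox T^{-1+6\gamma}.\qquad∎$$

## 6. Proof of the theorem

The Moser and Leibniz inequalities give
$$\|FG\|_{\mathcal E}\lesssim[F]_\infty\|G\|_{\mathcal E}+\|F\|_{\mathcal E}[G]_\infty.\tag{13}$$
Also $[F]_\infty\lesssim\|F\|_{\mathcal E}$, as in (5). Thus $\mathcal E$ is an algebra. Picard iteration gives local existence, uniqueness, continuous dependence, and continuation while the norm stays bounded.

By time reversal, we consider only $t\ge0$. First replace the data by a finite sum $\sum_{S\le S_0}(g_S,h_S)$. All bounds will be uniform in $S_0$.

In this section $\Lambda$ acts componentwise, with positive sign. The propagator $\mathcal S(t)=\Lambda^{-1}\sin t\Lambda$ has, for $t>0$, the classical kernel
$$\frac{\cos\big(b\sqrt{t^2-|x|^2/c^2}\big)}{2\pi c^2\sqrt{t^2-|x|^2/c^2}}\,1_{|x|<ct}.$$
In particular, its norm on every $L^q$ is at most $|t|$.

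Put $F_T=\psi_TQ(u,u)$ and
$$\|F\|_{Y_T}=T^\gamma\|F\|_{\mathcal E}+w(T)^{-1}[F]_2+T^{1-10\gamma}[F]_*.$$
For $t_*$ in the interval of existence, define
$$\beta(t_*)=\sup\Big\|\int_0^te^{-i\lambda s}e^{\pm is\Lambda}F_T(s)\,ds\Big\|_{Y_T}.$$
The supremum is over dyadic $T$, $t\le t_*$, $|\lambda|\le T^{-2\eta}$ and both signs. Only finitely many $F_T$ are nonzero on a bounded time interval. Hence $\beta$ is continuous, with $\beta(0)=0$. We claim that
$$\beta\lesssim\varepsilon_1^2\qquad\text{whenever }\varepsilon_1:=\varepsilon+\beta\le1.\tag{14}$$

**Step 1: decomposition.** Duhamel's formula and $\sum T^{-\gamma}<\infty$ give $\|(u,\partial u)\|_{\mathcal E}\lesssim\varepsilon_1$. This proves the required estimate for bounded $T$, so let $T$ be large.

Let $u_S^0$ be the free solution with data $(g_S,h_S)$, taken to be zero if $S>S_0$. For $t'\le t_*$ and $|\lambda|\le S^{-2\eta}$, define the free solution
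$$W_{S,t',\lambda}(t)=\int_0^{t'}e^{-i\lambda s}\mathcal S(t-s)F_S(s)\,ds.$$
Both have Cauchy data supported in $|x|\le3S$. By (3) and the definition of $\beta$, both have the form $\sum_\pm e^{\pm it\Lambda}f_\pm$, where the $f_\pm$ are $O(\varepsilon_1)$ multiples of $S$-profiles. Moreover,
$$u=\sum_Su_S,\qquad u_S(t)=u_S^0(t)+W_{S,t,0}(t).$$

Finite propagation speed has two consequences.

- If $S\ge8T$, then $u_S=0$ on the support of $\psi_T$.
- If $S\le T/16$ and $t\le2T$, then $u_S$ is supported in $|x|\le T/2$. There $\psi_T=\psi(t/T)$.

Therefore
$$F_T=\sum_{S_1,S_2\le4T}\omega\,Q(u_{S_1},u_{S_2}),\tag{15}$$
with $\omega$ as in Proposition 7. On the support of $\omega$ we have $S_i+|t|\sim T$. At those times, Lemma 3 shows that $U=u_{S_i}$ satisfies
$$\|U\|_{\mathcal E}\lessapprox\varepsilon_1,\qquad[U]_\infty\lessapprox\varepsilon_1T^{-1+10\gamma},\qquad[U]_q\lessapprox\varepsilon_1T^{-1+2/q}\quad(q=4,6).\tag{16}$$
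It follows that
$$\|F_T\|_{\mathcal E}\lessapprox\varepsilon_1^2T^{-1+10\gamma},\qquad[F_T]_\infty\lessapprox\varepsilon_1^2T^{-2+20\gamma},\qquad[F_T]_3\lessapprox\varepsilon_1^2T^{-4/3}.\tag{17}$$

**Step 2: reduction to free waves.** Mollify $1_{[0,20T]}$ by a smooth cutoff to time frequencies $|\lambda|\le(4T)^{-2\eta}$. For $|t|\le10T$, this gives
$$1_{t>0}=a(t)+e(t),\qquad a(t)=\int e^{i\lambda t}\nu(\lambda)\,d\lambda,\qquad\|\nu\|_1\lesssim\log T,\qquad|e(t)|\lesssim\langle t/M^2\rangle^{-3}.$$
For $T/16<S\le4T$, insert this into Duhamel's formula. On $0\le t\le\min(t_*,2T)$ we get $u_S=\tilde u_S+R_S$, where
$$\tilde u_S=u_S^0+\int e^{i\lambda t}W_{S,t_*,\lambda}\,\nu(\lambda)\,d\lambda,\qquad R_S=\int_0^{t_*}e(t-s)\mathcal S(t-s)F_S(s)\,ds.$$
For $S\le T/16$, put $\tilde u_S=u_S^0+W_{S,t_*,0}$ and $R_S=0$. Then $\tilde u_S=u_S$ for $T/2\le t\le t_*$.

Each $\tilde u_S$ is defined for all times and satisfies (16) on the support of $\omega$. Each $R_S$ satisfies (17), because $\int|te(t)|\,dt\lesssim M^4$.

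Call $G$ an *error* if
$$[G]_2\lessapprox\varepsilon_1^2T^{-1}\qquad\text{and}\qquad\|G\|_{\mathcal E}\lesssim\varepsilon_1^2T^{-1/2}.$$
By (5), errors satisfy $\|G\|_{Y_T}\lesssim\varepsilon_1^2$.

Substitute $u_S=\tilde u_S+R_S$ in (15), and then in the integral defining $\beta$. We may assume that its upper limit satisfies $t\le2T$. Every term containing an $R_S$ gives an error. For the first condition, use $L^3\times L^6\to L^2$ and $T\cdot T^{-4/3}T^{-2/3}=T^{-1}$. For the second, use (13).

In the remaining terms $\omega Q(\tilde u_{S_1},\tilde u_{S_2})$, write
$$1_{[0,t]}(s)=a(s)-a(s-t)+e(s)-e(s-t).$$
The terms with $e$ give errors, by $\|e\|_1\lesssim M^2$, $L^4\times L^4\to L^2$ and (13).

The terms with $a$ are superpositions of the expressions $B(f_1,f_2)$ in Proposition 7, with $|\lambda|\le4M^{-2}$ and total mass $O(\varepsilon_1^2\log^3T)$. There are $O(\log^2T)$ pairs $(S_1,S_2)$. Their total $Y_T$ norm is thus $\lesssim\varepsilon_1^2(\log T)^{5-8}$. This proves (14).

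**Step 3: conclusion.** For small $\varepsilon$, continuity gives $\beta\lesssim\varepsilon^2$. The solution is therefore global and bounded in $\mathcal E$. By Lemma 3,
$$[u(t)]_\infty\lesssim\varepsilon\sum_SS^{10\gamma}(S+t)^{-1+\gamma/100}\lesssim\varepsilon\langle t\rangle^{-1+11\gamma}.$$
As $S_0\to\infty$, the truncated data converge in the first norm of (3). By continuous dependence, all these bounds pass to the solution with data $(g,h)$.

Finally, only the scales $T\ge t/2$ contribute after time $t$. For $t'>t$ we thus have
$$\Big\|\int_t^{t'}e^{\pm is\Lambda}Q(u,u)\,ds\Big\|_{\mathcal E}\lesssim\varepsilon^2\sum_{T\ge t/2}T^{-\gamma}\lesssim\varepsilon^2\langle t\rangle^{-\gamma}.$$
This gives the scattering statement. ∎

## 7. Zhu's hypothesis implies (3)

Only the definition of the norm in [12, §2] is needed. It uses a decomposition
$$f=\sum_{j\ge0}\sum_{k\ge-j}Q_{jk}f,$$
where $Q_{jk}f$ is the Littlewood–Paley piece $P_kf$ times a cutoff supported in $|x|\le2^{j+1}$.

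It also uses Fourier multipliers $A_{m,(j)}$, $0\le m\le j+1$, which sum to the identity (see [12, (2.2), (3.1)] and [6, §2]). For $m\ge1$, the multiplier is supported on frequencies $-\xi_3$ belonging to some triple with
$$V_1=V_2,\qquad|\Phi|\lesssim2^{-m},\qquad b_1+b_2\ne0.$$

Let $\|(g,\nabla g,h)\|_X\le\varepsilon$. By definition, this gives the $\mathcal E$ bound. It also gives, for each component $f$ of $\Omega^a(g,h)$ with $a\le n$,
$$\|A_{m,(j)}Q_{jk}f\|_2\lesssim\varepsilon\,2^{-6\max(k,0)}\,2^{-(1-20\delta)j}\,2^{(1/2-19\delta)m}.$$

The triples just described satisfy $\rho_1+\rho_2\lesssim\langle\xi_3\rangle$. Indeed, if $c_1\ne c_2$, then one of $\xi_1,\xi_2$ is bounded. If $c_1=c_2$, then $\xi_3=-(1+b_2/b_1)\xi_1$.

By Lemma 2(b), the support of $A_{m,(j)}$ within $|\xi|\le K$ therefore has area $\lesssim K^72^{-m}$. It misses $|\xi|\le3r_0$ unless $m=O(1)$.

Take $T=S$ and $f_j=\sum_kQ_{jk}f$. Summing over $k$ and $m$, with Cauchy–Schwarz for the $L^1$ norm, gives
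$$\|f_j\|_2\lesssim\varepsilon(j+1)2^{-(1/2-\delta)j},$$
$$\|\hat f_j\|_{L^1(|\xi|\le3M)}+\|\hat f_j\|_{L^2(|\xi|\le3r_0)}\lessapprox\varepsilon(j+1)2^{-(1-20\delta)j}.$$

Multiplication by $\psi_S(0,\cdot)$ kills $f_j$ unless $2^j\gtrsim S$. On the Fourier side, it is convolution with a Schwartz bump of width $1/S$ and bounded mass. Hence
$$\|\psi_S(0,\cdot)f\|_2\lessapprox\varepsilon S^{-1/2+\delta},\qquad\|\chi(|D|/M)\psi_S(0,\cdot)f\|_*\lessapprox\varepsilon S^{-1+20\delta}.$$

Projection onto an angular mode is a contraction in both norms. Use $a=0$ and $a=n$, sum over the $O(M)$ lowest modes, and apply (5) to the rest. Since
$$\delta+\gamma/100<\gamma/2\qquad\text{and}\qquad20\delta+\gamma/100<10\gamma,$$
we obtain (3) with $C\varepsilon$ in place of $\varepsilon$. This completes the proof of [12, Theorem 1.1]. ∎
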